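\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
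\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Conic bundles birational to Calabi-Yau pairs]{A sharp bound for conic bundles over the projective space to be birational to Calabi-Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08, 14E30; Secondary 14M22, 14J32, 14E05.}
\keywords{Conic bundles, Calabi-Yau pairs, birational rigidity}

\begin{abstract}
Let $\pi:Z\rightarrow\PP^{n-1}$, with $n\geq 4$, be a very general conic bundle in a balanced split $\PP^2$-bundle, and let $d$ be the degree of its discriminant. We prove that $Z$ is birational to a normal projective variety with pseudo-effective anti-canonical divisor if and only if $d\leq 3n+2$. For $d\geq 3n+3$ we also show that $\pi$ is, up to birational equivalence, the only Mori fiber space structure on $Z$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
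\tableofcontents

\section{Introduction}
How much positivity can the anti-canonical divisor of a rationally connected variety acquire on a suitable birational model? P. Cascini and Y. Gongyo asked whether there is always a model of Fano type \cite{CG13}, and I. Krylov showed that there is not \cite{Kr18}. J. Koll\'ar then considered a much weaker property \cite{Ko17}. One says that $-K_X$ is \emph{birationally pseudo-effective} if $-K_Y$ is pseudo-effective for some normal projective variety $Y$ birational to $X$. This holds whenever $X$ is birational to the underlying variety of a numerical Calabi-Yau pair, that is of a pair $(Y,\Delta)$ with $\Delta$ pseudo-effective, $K_Y+\Delta\equiv 0$, and arbitrary singularities.

Koll\'ar proved that the property fails for general conic bundles over $\PP^2$ with discriminant of degree at least $19$. Deciding which conic bundles have it is \cite[Question 14.5.1]{Pr18}. In arbitrary dimension, A. Massarenti and M. Mella studied general minimal conic bundles $\pi:Z\rightarrow\PP^{n-1}$ with discriminant of degree $d$. They showed that $-K_Z$ is not pseudo-effective for $d\geq 4n+1$, and has no effective multiple for $d=4n$ \cite[Theorem 1.1]{MM24}. Their result concerns the given model $Z$ only.

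The conic bundles constructed in \cite{MM24} are hypersurfaces $\sum\sigma_{ij}y_iy_j=0$ in split $\PP^2$-bundles. We call such a hypersurface \emph{balanced} if the degrees of $\sigma_{00},\sigma_{11},\sigma_{22}$ differ by at most two. There is exactly one balanced family for each $d\geq 3$, and its very general member is general in the sense of \cite{MM24}, see Paragraph \ref{types}. For these conic bundles we treat all birational models at once and find the optimal bound.

\begin{thm}\label{main1}
Let $\pi:Z\rightarrow\PP^{n-1}$ be a very general balanced conic bundle with discriminant of degree $d$, and $n\geq 4$. Then $-K_Z$ is birationally pseudo-effective if and only if
$$d\leq 3n+2.$$
More precisely, if $d\leq 3n+2$ then $Z$ underlies a log smooth Calabi-Yau pair, while if $d\geq 3n+3$ then no variety birational to $Z$ underlies a numerical Calabi-Yau pair.
\end{thm}

For instance, if $n\geq 4$ a very general divisor of bidegree $(k,2)$ in $\PP^{n-1}\times\PP^2$ is birational to a numerical Calabi-Yau pair exactly when $k\leq n$. On the model $Z$ itself the bound $3n+2$ is elementary and holds for all $n\geq 3$, see Proposition \ref{bireg}. The content of Theorem \ref{main1} is that no other model does better.

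In \cite{Ko17} the other models are controlled by V. G. Sarkisov's rigidity theorem \cite{Sa80}, \cite{Sa82}. Its hypothesis corresponds to $d\geq 4n$, so it does not reach our range. We do not use it, and we obtain rigidity below Sarkisov's bound as a consequence of the proof.

\begin{thm}\label{main2}
Let $\pi:Z\rightarrow\PP^{n-1}$ be as in Theorem \ref{main1}, with $d\geq 3n+3$, and let $\psi:Y\rightarrow T$ be a Mori fiber space. Then for any birational map $\chi:Z\dasharrow Y$ there is a birational map $\overline{\chi}:\PP^{n-1}\dasharrow T$ such that $\psi\circ\chi=\overline{\chi}\circ\pi$.
\end{thm}

This is optimal up to an additive constant, since for $d=3n-3$ the projection of $Z\subset\PP^{n-1}\times\PP^2$ to $\PP^2$ is a Mori fiber space. Our proofs also cover many unbalanced families, but they do not cover $n=3$, see Remark \ref{limits}.

Both theorems follow from a uniform positivity statement for $K+\frac{1}{m}D$, where $D$ is any multisection of degree $2m$. We specialize $Z$ to a diagonal conic bundle $\sum g_iy_i^2=0$ and attach to $D$ a $\QQ$-divisor $\Theta$ on the base, its minimal discriminant. The main point is that $\Theta$ has multiplicity at least one along the codimension three locus $g_0=g_1=g_2=0$. For $m\geq 2$ we combine this with a minimal model program on the base. Double sections need a different argument: we show that they are of general type, by a degeneration involving a Calabi-Yau hypersurface.

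Several ingredients have precedents. The choice of local models in Section \ref{local} is Sarkisov's untwisting by elementary transformations. Lemma \ref{theta} is a local form of the estimate in \cite[Lemma 9]{Ko17}. Proposition \ref{newton} extends \cite[Lemma 16]{Ko17}, which says that the branch curve of a double section contains the nodes of the discriminant. Over $\PP^2$, rational double sections were excluded for very general discriminants of degree at least $18$ in \cite{DJR26}, by other methods. Our use of the strata of a special fiber is in the spirit of \cite{NO22}, and we compare volumes in families through the minimal model program as in \cite{HMX13}.

\subsection*{Organization of the paper}
The base field is $\CC$. Section \ref{local} introduces our conic bundles and the discriminant of a multisection. In Section \ref{diag} we bound the multiplicities of this discriminant for diagonal conic bundles. Sections \ref{high} and \ref{double} deal with multisections of degree at least four and of degree two respectively. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{final}.

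\section{Conic bundles and their local models}\label{local}
We write $P=\PP^{n-1}$, and $H$ for the hyperplane class and its pull-backs. A \emph{smooth model} of a variety $X$ is a birational morphism onto $X$ from a smooth projective variety. The log discrepancy of a divisorial valuation $v$ over $X$ is denoted by $A_X(v)$. On a variety fibered in conics over $P$ we denote by $f$ the class of a general fiber. A prime divisor is \emph{horizontal}, or a \emph{multisection}, if it dominates $P$, and \emph{vertical} otherwise.

\begin{Definition}
A Weil $\QQ$-divisor $D$ on a normal projective variety is pseudo-effective if $D+L$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor for every ample $\QQ$-divisor $L$. Equivalently, $D$ is a limit of effective $\QQ$-divisors modulo algebraic equivalence. We do not require $D$ to be $\QQ$-Cartier.
\end{Definition}

\begin{say}\label{types}
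Let $d_0\geq d_1\geq d_2\geq 0$ be integers of the same parity. A conic bundle of \emph{type} $(d_0,d_1,d_2)$ is a hypersurface
$$Z=\Big\{\sum_{0\leq i,j\leq 2}\sigma_{ij}y_iy_j=0\Big\}\subset\cT,\qquad \deg\sigma_{ij}=\frac{d_i+d_j}{2},$$
with smooth generic fiber. Here $\sigma_{ij}=\sigma_{ji}$ are forms on $P$, and $\cT\rightarrow P$ is the split $\PP^2$-bundle, with fiber coordinates $y_0,y_1,y_2$, on which this equation is homogeneous. The discriminant has degree $d=d_0+d_1+d_2$. The system $|Z|$ is free, so a general $Z$ is smooth. As in \cite{MM24}, we allow the two-dimensional fibers which appear for $n\geq 7$.

The type is \emph{balanced} if $d_0-d_2\leq 2$. The balanced types are $(k,k,k)$, $(k+2,k,k)$ and $(k+2,k+2,k)$. For them each of the inequalities $d\geq 3n+3$ and $d_1+d_2>2n$ is equivalent to
\begin{equation}\label{star}
d_1>n\quad\text{and}\quad d_2\geq n.
\end{equation}

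The generality condition of \cite{MM24} asks that the surface over a general line be the blow-up of a Hirzebruch surface at $d$ general points. If $S$ is such a blow-up of $\mathbb{F}_0$ then $h^0(-K_S+jf)=\max\{0,3j+9-d\}$ for all $j$. For a surface of type $(d_0,d_1,d_2)$ we have $\pi_*\omega_{S/\PP^1}^{-1}=\bigoplus_i\cO(\frac{d_i-d}{2})$, so $S$ is balanced. Extending its equation from a line to $P$, as in \cite[Section 2]{MM24}, shows that a very general balanced conic bundle satisfies that condition.
\end{say}

\begin{say}\label{spread}
A member of a linear space of equations is \emph{very general} if its coefficients are algebraically independent over $\QQ$. Finitely many divisors and smooth models attached to such a member spread out over a variety which is smooth over the space of equations. Hence they deform along any line through the given equation, after a finite base change $T\rightarrow\PP^1$ and away from finitely many points of $T$. By semi-continuity, the volume of a divisor on the given member is at least its volume on the very general fiber over $T$.
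\end{say}

The following computation is of the kind carried out in \cite{Ot15}.

\begin{Proposition}\label{bireg}
Let $Z$ be a smooth conic bundle of type $(d_0,d_1,d_2)$, and $n\geq 3$. Then $-K_Z$ is pseudo-effective if and only if $d_1+d_2\leq 2n$. In this case, if $Z$ is general, $|-K_Z|$ contains a reduced simple normal crossing divisor.
\end{Proposition}
\begin{proof}
Set $M=\{y_0=0\}\subset\cT$. By adjunction $-K_Z$ is the restriction of
$$M+\Big(n-\frac{d_1+d_2}{2}\Big)H.$$
If $d_1+d_2\leq 2n$ we take the sum of $M_{|Z}$ and of general members of $|H|$. Conversely, since $n\geq 3$ every line bundle on $\cT$ has vanishing $H^1$, so all sections of its restriction to $Z$ lift to $\cT$. Hence, if $-K_Z$ is pseudo-effective the class above lies in the effective cone of $\cT$, which is spanned by $M$ and $H$.
\end{proof}

\subsection{Models over a valuation ring}
Let $C$ be a smooth conic over a function field $\KK$, and $v$ a divisorial valuation of $\KK$ with ring $\cO_v$ and uniformizer $\varpi$. A \emph{model} of $C$ at $v$ is a regular plane conic $\cC$ over $\cO_v$ with irreducible special fiber, together with an identification of its generic fiber with $C$.

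Models exist. Indeed, we can write $C$ as $y_0^2=uy_1^2+\varpi^bu'y_2^2$ with $u,u'$ units and $b\in\{0,1\}$, and contract one component of the special fiber if it is reducible. The determinant of a model has valuation $b_v\in\{0,1\}$, and $b_v=1$ exactly when the Brauer class of $C$ is ramified at $v$. In the equation above this means that $b=1$ and that the class of $u$, called the \emph{residue}, is not a square in the residue field.

Let $0\neq F\in H^0(C,\omega_C^{-m})$. We denote by $\ord_{\cC}F$ its order along the special fiber, as a rational section of $\omega_{\cC/\cO_v}^{-m}$, and by $D\subset\cC$ the closure of its divisor of zeros. We say that $\cC$ is \emph{good} for $F$ if $\mult_xD\leq m$ at all closed points $x\in\cC$. The pair $(\cC,\frac{1}{m}D)$ is then canonical.

\begin{Lemma}\label{good}
Let $\cC$ be a model of $C$ at $v$.
\begin{enumerate}[(i)]
\item If $\cC$ is not good for $F$ then $b_v=0$, and there is a model $\cC'$ with $\ord_{\cC'}F>\ord_{\cC}F$.
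\item If $b_v=1$, and $F$ is regular on some regular plane conic $\cC'$ over $\cO_v$ with generic fiber $C$, then $F$ is regular on $\cC$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The divisor $D$ has degree $2m$ on the special fiber. So a point $x$ with $\mult_xD>m$ is a smooth rational point of this fiber, and this forces $b_v=0$. The elementary transformation at $x$ increases $\ord F$ by $\mult_xD-m$. This proves (i).

In (ii) the model $\cC$ is good by (i). If $\ord_{\cC}F<0$ then $1/(\varpi F)$ is a section of $mK_{\cC}+D$. Since the pair is canonical, this form is regular along the components of the special fiber of $\cC'$. Then $F$ has a pole there, a contradiction.
\end{proof}

\subsection{The discriminant of a multisection}\label{discr}
Assume that $F$ has distinct zeros $z_1,\dots,z_{2m}$, in a coordinate $z$ on $C_{\overline{\KK}}\cong\PP^1$. Set $q=2m(2m-1)$ and
$$\Omega=\prod_{i\neq j}\eta_{ij},\qquad \eta_{ij}=d\log\frac{z-z_i}{z-z_j}=\frac{(z_i-z_j)\,dz}{(z-z_i)(z-z_j)}.$$
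The $q$-fold differential $\Omega$ does not depend on $z$, is defined over $\KK$, and has divisor $-\frac{q}{m}D$ on $C$. So $\Omega=\delta(F)F^{-q/m}$ for some $\delta(F)\in\KK^*$. For a model $\cC$ at $v$ we set
\begin{equation}\label{deftheta}
\theta(\cC)=\frac{\ord_{\cC}\Omega}{q}=\frac{v(\delta(F))}{q}-\frac{\ord_{\cC}F}{m}\in\frac{1}{q}\mathbb{Z}.
\end{equation}

\begin{Lemma}\label{theta}
We have $\theta(\cC)\geq\frac{m-1}{4m-2}\,b_v$. If $m=2$ and equality holds, then the $z_i$ specialize to distinct smooth points of the geometric special fiber, two on each line if $b_v=1$. If $m=1$ and $v$ ramifies in $\KK(D)$, then $\theta(\cC)\geq\frac12$.
\end{Lemma}
\begin{proof}
Extend $v$ to $\overline{\KK}$. Along a component of the geometric special fiber $\eta_{ij}$ has non-negative order. The order is zero exactly when $z_i$ and $z_j$ have distinct images in that component. This settles the case $b_v=0$.

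If $b_v=1$ then after an unramified extension $\cC$ is given by $y_0y_1=\varpi y_2^2$. Take $z=y_0/y_2$, so that $z$ and $\varpi/z$ are coordinates on the two lines. Let $s_i$ be the point of $[0,1]$ nearest to $v(z_i)$. The orders of $\eta_{ij}$ along the two lines are at least $\min\{s_i,s_j\}$ and $1-\max\{s_i,s_j\}$. Therefore
$$2q\,\theta(\cC)\geq q-\sum_{i\neq j}|s_i-s_j|\geq q-2m^2=2m(m-1).$$
If equality holds then $m$ of the $s_i$ are $0$, the others are $1$, and points specializing to the same line have distinct images there.

Finally, if $m=1$ then $\KK(D)=\KK(\sqrt{\delta(F)})$. So if $v$ ramifies, $2\theta(\cC)$ is a non-negative odd integer.
\end{proof}

We define $\theta_v$ as the minimum of $\theta(\cC)$ over all models at $v$. By Lemma \ref{good} a model attaining the minimum is good. If $\KK=\CC(P)$ and $S$ is a smooth model of $P$ we set
$$\Theta_S=\Theta_S(D)=\sum_v\theta_v\cdot v,\qquad B_S=\sum_vb_v\cdot v,$$
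where $v$ runs over the prime divisors of $S$. These are effective $\QQ$-divisors, and they are compatible with push-forward between smooth models.

\begin{Proposition}\label{lift}
Let $W\rightarrow P$ be a morphism from a smooth projective variety, whose generic fiber is a conic $C$ without rational points. Assume that $\vol(K_S+\Theta_S(D))\geq c>0$ for all multisections $D$ and all smooth models $S$ of $P$. Let $\Delta$ be an effective horizontal $\QQ$-divisor on $W$ with $\Delta\cdot f=2$. Then $K_W+\Delta$ is $\QQ$-linearly equivalent to an effective vertical divisor, and for every nef $\QQ$-divisor $L$ on $W$
$$\vol(K_W+\Delta+L)\geq c\,(L\cdot f).$$
\end{Proposition}
\begin{proof}
Closed points of $C$ have even degree. So $\Delta=\sum\frac{\alpha_i}{m_i}D_i$, where $D_i$ is a multisection of degree $2m_i$ and $\sum\alpha_i=1$. A vertical prime divisor of $W$ induces a divisorial valuation of $\CC(P)$, and only finitely many of these valuations are exceptional over $P$. Choose $S$ on which they all appear, and a smooth model $\mu:W'\rightarrow W$ with a morphism $\pi':W'\rightarrow S$.

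Fix $D=D_i$, and let $\xi$ be a $q$-fold canonical form generating $q(K_S+\Theta_S(D))$ at a prime divisor $v$. On a model attaining $\theta_v$ the form $\xi\otimes\Omega$ has divisor $-\frac{q}{m}D$. Since this model is good, $\xi\otimes\Omega$ is regular along all divisors of $W$ lying over $v$. Hence, setting $N=K_S+\sum\alpha_i\Theta_S(D_i)$, we get
$$K_W+\Delta\sim_{\QQ}\mu_*\pi'^*N+E$$
with $E$ effective and vertical. By log-concavity of the volume $\vol(N)\geq c$, which gives the first claim. If $N'$ is a nef divisor on a smooth model of $S$ then, on a common resolution, $(N'+L)^n\geq N'^{\,n-1}(L\cdot f)$. So Fujita approximation yields $\vol(\pi'^*N+\mu^*L)\geq c\,(L\cdot f)$. We refer to \cite[Section 11.4]{La04} for these two facts. We conclude since volumes do not decrease under push-forward.
\end{proof}

\section{Diagonal conic bundles}\label{diag}

\begin{Notation}\label{not}
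In Sections \ref{diag}, \ref{high} and \ref{double} we assume $n\geq 4$, and
$$Z_0=\{g_0y_0^2+g_1y_1^2+g_2y_2^2=0\}$$
is a very general diagonal conic bundle whose type $(d_0,d_1,d_2)$ is one of
$$\text{(I)}\ \ (n+1,n+1,n+1),\qquad\qquad\text{(II)}\ \ (n+2,n+2,n).$$
We set $B=\{g_0g_1g_2=0\}$, $\Sigma_{ij}=\{g_i=g_j=0\}$ and $\Sigma=\{g_0=g_1=g_2=0\}$. The divisor $B$ has simple normal crossings, the $\Sigma_{ij}$ are irreducible, and $\Sigma$ is not empty. The generic fiber $C$ of $Z_0$ is ramified exactly along the components of $B$. So $B_P=B$, and $C$ has no rational points.
\end{Notation}

Our goal in these three sections is the following result.

\begin{thm}\label{keydiag}
There is a constant $c>0$, depending only on $n$, such that $\vol(K_S+\Theta_S(D))\geq c$ for all multisections $D$ of $Z_0$ and all smooth models $S$ of $P$.
\end{thm}

We begin with the multiplicities of $\Theta_P$.

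\begin{Proposition}\label{newton}
For every multisection $D$ of $Z_0$ the divisor $\Theta_P(D)$ has multiplicity at least $1$ along each component of $\Sigma$, and at least $\frac12$ along each $\Sigma_{ij}$.
\end{Proposition}
\begin{proof}
Let $R$ be the local ring of $P$ at the generic point of a component of $\Sigma$, and $k$ its residue field. The dehomogenizations $x_0,x_1,x_2$ of the $g_i$ are regular parameters of $R$. For $w\in\mathbb{R}^3_{\geq 0}$ let $\val_w$ be the monomial valuation with $\val_w(x_i)=w_i$. We will prove that
\begin{equation}\label{neq}
\val_w(\Theta_P)\geq\frac12\min_{i\neq j}(w_i+w_j).
\end{equation}
The statement follows by taking $w=(1,1,1)$ and the permutations of $(1,1,0)$.

For each height one prime $v$ of $R$ fix a model $\cC_v$ attaining $\theta_v$. We take the one given by $Z_0$ for all but finitely many $v$. Let $F\in H^0(C,\omega_C^{-m})$ be an equation of $D$. Since $R$ is factorial we can scale $F$ so that $\ord_{\cC_v}F=0$ for all $v$. Then $\delta(F)$ is a local equation of $q\Theta_P$.

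The Poincar\'e residue identifies $\omega_C^{-1}$ with $\cO_C(1)$, so $F$ is represented by a form of degree $m$ in the $y_i$. Take $0\neq h\in R$ with $hF\in R[y_0,y_1,y_2]$. Both sides of (\ref{neq}) are continuous and homogeneous in $w$. So we may assume that the $w_i$ are positive integers and that the initial form of $h$ with respect to $w$ is a monomial.

Set $X_i=\tau^{-2w_i}x_i$ and $\mathcal{R}=R[\tau,X_0,X_1,X_2]$. This is a regular ring, with $\mathcal{R}[\tau^{-1}]=R[\tau^{\pm1}]$ and $\mathcal{R}/(\tau)=k[X_0,X_1,X_2]$. Moreover $\ord_\tau$ restricts to $2\val_w$ on $R$. The substitution $Y_i=\tau^{w_i}y_i$ extends the pull-back of $Z_0$ to
$$\mathcal{X}=\{X_0Y_0^2+X_1Y_1^2+X_2Y_2^2=0\}\subset\PP^2_{\mathcal{R}}.$$
Let $\mathcal{X}_0\subset\mathbb{A}^3_k\times\PP^2$ be the smooth divisor $\{\tau=0\}$. Let $a$ be the order of $F$ along $\mathcal{X}_0$, as a rational section of $\omega_{\mathcal{X}/\mathcal{R}}^{-m}$, and let $F_0\neq0$ be the restriction of $\tau^{-a}F$ to $\mathcal{X}_0$.

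Comparing the two residue identifications, the section $y_i$ of $\omega_C^{-1}$ equals $\tau^{w_j+w_l}Y_i$, where $\{i,j,l\}=\{0,1,2\}$. As $F$ does not depend on $\tau$, it follows that $F_0$ is homogeneous of weight $a$, where $X_i$ has weight $2w_i$ and $Y_i$ has weight $w_j+w_l$. By the choice of $w$ the poles of $F_0$ lie over $X_0X_1X_2=0$.

We claim that $F_0$ has no pole over $X_i=0$. Let $\cO$ be the localization of $\mathcal{R}$ at $(\tau,X_i)$, a regular local ring of dimension two. At the prime $(\tau)$ take the model $\mathcal{X}$. At every other height one prime take the pull-back of the appropriate $\cC_v$, or of $C$. The modules of anti-canonical sections of these models define a reflexive, hence free, $\cO$-module of rank three. So the models glue to a plane conic $\mathcal{X}'$ over $\cO$ whose determinant is $X_i$ times a unit. In particular $\mathcal{X}'$ and its restriction to $\tau=0$ are regular.

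The section $\tau^{-a}F$ is regular on $\mathcal{X}'$ in codimension one, and hence everywhere. Thus $F_0$ is regular on $\mathcal{X}'_{|\tau=0}$. This is a regular conic over the discrete valuation ring $\cO/(\tau)$, with the same generic fiber as $\mathcal{X}_0$. That generic fiber is ramified along $X_i=0$, so the claim follows from Lemma \ref{good}(ii).

Therefore $F_0$ is regular on $\mathcal{X}_0$, and so it is represented by a polynomial of degree $m$ in the $Y_i$ with coefficients in $k[X_0,X_1,X_2]$. Looking at weights we get $a\geq m\min_{i\neq j}(w_i+w_j)$. Finally, (\ref{deftheta}) and Lemma \ref{theta} for the model $\mathcal{X}$ at $(\tau)$ give $2\val_w(\delta(F))/q\geq a/m$. This proves (\ref{neq}).
\end{proof}

\begin{Lemma}\label{canon}
For any smooth model $\sigma:S\rightarrow P$ the divisor
$$E_S=K_S+\tfrac23B_S-\sigma^*\big(K_P+\tfrac23B\big)$$
is effective. Its support contains every $\sigma$-exceptional divisor, except those obtained by blowing up a component of $\Sigma$.
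\end{Lemma}
\begin{proof}
The coefficient of an exceptional divisor $v$ is $A_P(v)-1+\frac23b_v-\frac23v(B)$. If $A_P(v)\geq v(B)+1$ this is at least $\frac13(A_P(v)-1)>0$. Otherwise $v$ is a log canonical place of $(P,B)$. So it is monomial in the $g_i$, with coprime weights $w_i$, and the coefficient is $\frac13(w_0+w_1+w_2)-1+\frac23b_v$. If the $w_i$ are not all odd, the residue is a non-square monomial, so $b_v=1$ and the coefficient is positive. If they are all odd the coefficient is non-negative, and vanishes only for $w=(1,1,1)$.
\end{proof}

\section{Multisections of degree at least four}\label{high}
We have to transfer Proposition \ref{newton} to other models of the base. The next lemma shows that the multiplicity lost in this process is made up by the relative canonical divisor. Recall that the \emph{Rees valuations} of an ideal sheaf are the components of the divisor that it defines on its normalized blow-up.

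\begin{Lemma}\label{jac}
Let $\phi:U\rightarrow P$ be a birational morphism, not necessarily proper, from a normal $\QQ$-factorial variety, and $J=K_U-\phi^*K_P\geq0$. Let $\Lambda\subset P$ be smooth of pure codimension $r\geq2$, with ideal $I$, and let $v$ be a Rees valuation of $I\cO_U$. Then either $v(J)\geq v(I)$, or $\phi$ is a local isomorphism at the generic point $x$ of the center of $v$ and $v$ is the order of vanishing along a component of $\Lambda$.
\end{Lemma}
\begin{proof}
We may assume that $\phi$ is not a local isomorphism at $x$. Working locally on $P$, we may also assume that $\Lambda$ is irreducible and that $I$ has $r$ generators. Set $e=v(I)$. Since $v(J)=A_P(v)-A_U(v)$, we have to compare log discrepancies. Blowing up $\Lambda$ shows that
\begin{equation}\label{AP}
A_P(v)\geq re,\quad\text{and}\quad A_P(v)\geq re+1\ \text{ if }\ v\neq\ord_\Lambda.
\end{equation}

Let $Y\rightarrow U$ be a log resolution with $I\cO_Y=\cO_Y(-E)$, and $E_v\subset Y$ the divisor of $v$. The generators of $I$ define a morphism $Y\rightarrow\PP^{r-1}$. Let $b$ be the codimension of $x$. Since $v$ is a Rees valuation, the fiber of $E_v$ over $x$, which has dimension $b-1$, maps generically finitely to $\PP^{r-1}$. In particular $b\leq r$.

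Let $G_1,\dots,G_{b-1}$ be the divisors of general linear combinations of the generators, with pull-backs $\widetilde{G}_i+E$ on $Y$. Then $\widetilde{G}=\bigcap\widetilde{G}_i$ is smooth, and it meets $E_v$ transversally in a divisor having a component which is generically finite over the center of $v$. Apply adjunction to $(U,\sum\phi^*G_i)$ successively along the normalized images of $\widetilde{G}_1$, $\widetilde{G}_1\cap\widetilde{G}_2$, and so on. Each different is effective and can be computed on $Y$ \cite[Section 4.1]{Ko13}. In the last one, the component just mentioned has coefficient $(b-1)e-A_U(v)+1$. Hence
$$A_U(v)\leq(b-1)e+1.$$
Together with (\ref{AP}) this proves the lemma, unless $b=r$ and $v=\ord_\Lambda$.

In the remaining case $e=1$, and we need $A_U(v)\leq r-1$. By Zariski's main theorem $x$ is not a generic point of $\phi^{-1}(\Lambda)$. So there is a Rees valuation $v'$ whose center contains $x$ and has codimension less than $r$. By the above $A_U(v')\leq(r-1)v'(I)$.

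Let $\mathfrak{b}$ be the ideal of $G=\bigcap G_i$, and consider the pair $(U,(\mathfrak{b}\cO_U)^{r-1})$. The blow-up of $Y$ along $\widetilde{G}$ is a log resolution of it, on which both $v'$ and the divisor over $\widetilde{G}$ have log discrepancy at most zero. Now $\widetilde{G}\rightarrow G$ is birational and $\Lambda$ is a divisor in the smooth variety $G$. So $\widetilde{G}$ has a single point over $x$. This point lies on $E_v$, and by transversality on no other exceptional divisor or component of $E$. By the connectedness lemma \cite[Theorem 5.48]{KM98} the union of the divisors of log discrepancy at most zero is connected over $x$. Hence it contains $E_v$, that is $A_U(v)\leq r-1$.
\end{proof}

\begin{say}\label{setup}
Let $\sigma:S\rightarrow P$ be a smooth model, and $\Xi$ a $\QQ$-divisor on $S$ with simple normal crossing support and coefficients in $[0,\frac23]$. Assume that
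\begin{equation}\label{mults}
\mult_{\Sigma}(\sigma_*\Xi)\geq\tfrac23,\qquad\mult_{\Sigma_{ij}}(\sigma_*\Xi)\geq\tfrac29
\end{equation}
along all components of $\Sigma$ and all the $\Sigma_{ij}$. For $s\in[0,1]$ let $\lambda(s)$ be the least real number such that $K_S+s\Xi+\lambda(s)H$ is pseudo-effective.

Fix $s$ with $\lambda=\lambda(s)>0$. Represent $\lambda H$ by $\frac{\lambda}{l}(H_1+\dots+H_l)$, where the $H_j\in|H|$ are general and $l\gg0$. We get a klt pair with big boundary. By \cite{BCHM10} it has a $\QQ$-factorial klt minimal model $S\dasharrow S'$, on which $K_{S'}+s\Xi'+\lambda H'$ is semi-ample. Here primes denote push-forwards. This divisor is not big, so a very general fiber $\Phi$ of the associated contraction has positive dimension.
\end{say}

\begin{Lemma}\label{baselocus}
We have $\dim\Phi\geq\lambda-1$. Moreover, $S'\dasharrow P$ restricts to a morphism $\phi:U\rightarrow P$, with $\phi^*H=H'_{|U}$, on an open subset $U$ whose complement has codimension greater than $\lambda$.
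\end{Lemma}
\begin{proof}
On a suitable smooth model $\widetilde{\Phi}$ of $\Phi$ the pull-back of $H$ is free and big. A general linear projection shows that $K_{\widetilde{\Phi}}+(\dim\Phi+1)H$ is effective. Pushing forward to $\Phi$, where $K_{S'}+s\Xi'+\lambda H'$ is numerically trivial, gives the first claim.

Take $U=S'\setminus\bigcap_jH_j'$. By \cite[Theorem 18.22]{Ko92}, if a $\QQ$-factorial pair of dimension $b$ is log canonical at a point, the coefficients of the boundary components through that point add up to at most $b$. For a klt pair the inequality is strict, since the coefficients can be slightly increased. Applying this to a general slice transverse to a component of $\bigcap_jH_j'$ of codimension $b$ we get $\lambda<b$.
\end{proof}

\begin{Lemma}\label{test}
In the situation of Paragraph \ref{setup} the following hold.
\begin{enumerate}[(i)]
\item For all $s\in[0,1]$ we have $\lambda(s)\leq\max\{3,\,n-\frac23sd_2\}$.
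\item Take $s=1$, and assume that $\lambda=\lambda(1)\geq2$ and $\dim\Phi\geq2$. Then there is a real number $t$ such that
$$t\geq\frac{d_1+2d_2}{9d_2}(d_2-n+\lambda+t)$$
and $\lambda(s')\geq\lambda+(1-s')t$ for all $s'\in[0,1]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $x\in S'$ be a very general point, $\Phi$ the fiber through it, and $J=K_U-\phi^*K_P$. For a complete irreducible curve $\gamma\subset\Phi\cap U$ through $x$ set
$$\kappa=\frac{J\cdot\gamma}{H\cdot\gamma}\geq0,\qquad t=\frac{\Xi'\cdot\gamma}{H\cdot\gamma}\geq 0.$$
The curve $\gamma$ lies in $\Phi$ and has non-negative degree on all pseudo-effective divisors. Therefore
\begin{equation}\label{support}
\kappa+st+\lambda(s)=n,\qquad\kappa+s't+\lambda(s')\geq n\quad\text{for all }s'.
\end{equation}

Let $p$ be a point of the normalization of $\gamma$. We have
\begin{equation}\label{ords}
\ord_p\big(J+\tfrac32\Xi'\big)\geq\ord_pI_\Sigma,\qquad\ord_p\big(J+\tfrac92\Xi'\big)\geq\ord_pI_{\Sigma_{ij}}.
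\end{equation}
Indeed, by Lemma \ref{jac} and (\ref{mults}) the same inequalities hold at the Rees valuations. So they hold between $\QQ$-Cartier divisors on the normalized blow-ups, to which the normalization of $\gamma$ lifts. In the same way, $\ord_pJ\geq\ord_pI_\Sigma$ if $\gamma$ misses the strict transform of $\Sigma$.

Set $\rho_i(p)=\ord_p(g_i)/(d_iH\cdot\gamma)$, so that $\sum_p\rho_i(p)=1$. Let $u_i=g_i^{d_0d_1d_2/d_i}$. These three forms have the same degree.

(i) Assume $\lambda(s)>3$. By Lemma \ref{baselocus} we have $\dim\Phi\geq3$, and a general three-dimensional complete intersection in $\Phi$ through $x$ is contained in $U$. It contains a curve $\gamma$ through $x$ along which $(u_0:u_1:u_2)$ is constant. Then $\rho_0=\rho_1=\rho_2$, and summing (\ref{ords}) over $p$ gives $\kappa+\frac32t\geq d_2$. Hence
$$n-\lambda(s)=\kappa+st\geq\tfrac23s\big(\kappa+\tfrac32t\big)\geq\tfrac23sd_2.$$

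(ii) By Lemma \ref{baselocus} a general complete intersection surface in $\Phi$ through $x$ lies in $U$. It also misses the strict transform of $\Sigma$. It contains a curve $\gamma$ through $x$ along which a relation $\sum c_i/u_i=0$ holds, with all $c_i\in\CC^*$. So at each point $p$ the maximum of the $\rho_i(p)$ is attained at least twice.

Set $\alpha=\sum_p\min_i\rho_i(p)$. For $\{i,j,l\}=\{0,1,2\}$ let $e_{ij}$ be the sum of $\rho_i(p)-\rho_l(p)$ over the points with $\rho_i(p)=\rho_j(p)>\rho_l(p)$. Then $\alpha+e_{ij}+e_{il}=1$, so all the $e_{ij}$ equal $\frac{1-\alpha}{2}$. At each point apply the second inequality in (\ref{ords}) to a pair of indices attaining the maximum. Summing over $p$ we get
$$\kappa+\tfrac92t\geq d_2\alpha+\frac{1-\alpha}{2}(d_1+2d_2).$$
Summing $\ord_pJ\geq\ord_pI_\Sigma$ gives $\alpha\leq\kappa/d_2$. The right hand side above is decreasing in $\alpha$, so
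$$t\geq\frac{d_1+2d_2}{9d_2}(d_2-\kappa).$$
We conclude by (\ref{support}).
\end{proof}

We will use the following consequence of \cite[Theorem 1.3]{HMX14}.

\begin{say}\label{dcc}
For projective log canonical pairs of fixed dimension, with coefficients in a fixed finite set and big log canonical divisor, the volume is bounded below by a positive constant.
\end{say}

\begin{Proposition}\label{mgeq2}
Theorem \ref{keydiag} holds for multisections of degree $2m\geq4$.
\end{Proposition}
\begin{proof}
Passing to a higher model does not increase the volume. So we may assume that $\Theta_S$, $B_S$ and the exceptional divisors together have simple normal crossing support. By Lemma \ref{theta} we have $\Theta_S\geq\frac16B_S$. With $E_S$ as in Lemma \ref{canon},
\begin{equation}\label{decomp}
\tfrac43(K_S+\Theta_S)\sim_{\QQ}K_S+\lambda_0H+\tfrac43\big(\Theta_S-\tfrac16B_S\big)+\tfrac13E_S,\qquad\lambda_0=\frac{2d-3n}{9}.
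\end{equation}
Thus $\lambda_0=\frac{n+2}{3}$ in type (I) and $\lambda_0=\frac{3n+8}{9}$ in type (II). Let $\Xi$ be obtained from $\frac43(\Theta_S-\frac16B_S)+\frac13E_S$ by lowering to $\frac23$ all larger coefficients. By Proposition \ref{newton} the inequalities (\ref{mults}) hold before the truncation. They also hold after it, since a single component of coefficient $\frac23$ through the locus is enough. Set $\lambda=\lambda(1)$. If $\lambda<\lambda_0$ then (\ref{decomp}) gives
\begin{equation}\label{volb}
\vol(K_S+\Theta_S)\geq\big(\tfrac34(\lambda_0-\lambda)\big)^{n-1}.
\end{equation}

If $\lambda_0>3$ then Lemma \ref{test}(i) gives $\lambda\leq\max\{3,\frac n3\}<\lambda_0$, and we are done.

Otherwise $n\leq7$ in type (I), and $n\leq6$ in type (II). Then $s_0=\frac{3(n-3)}{2d_2}$ is less than $1$, and $\lambda(s_0)\leq3$ by Lemma \ref{test}(i). Assume that
\begin{equation}\label{hyp}
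\lambda\geq2\quad\text{and}\quad\dim\Phi\geq2.
\end{equation}
By Lemma \ref{baselocus} this is automatic if $\lambda>2$. Lemma \ref{test}(ii) yields $\lambda+(1-s_0)t\leq3$, where $t\geq\frac{\lambda+1}{2}$ in type (I) and $t\geq\frac{3n+2}{6n-2}\lambda$ in type (II). Solving for $\lambda$ we get $\lambda\leq\lambda_1$, where respectively
$$\lambda_1=\frac{13n+1}{3n+15},\qquad\lambda_1=\frac{12n^2-4n}{3n^2+7n+6}.$$
In all cases $\lambda_1<\lambda_0$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc|ccc}
 & \multicolumn{4}{c|}{\text{(I)}} & \multicolumn{3}{c}{\text{(II)}}\\
n & 4 & 5 & 6 & 7 & 4 & 5 & 6\\ \hline
\lambda_1 & \frac{53}{27} & \frac{11}{5} & \frac{79}{33} & \frac{23}{9} & \frac{88}{41} & \frac{70}{29} & \frac{34}{13}\\
\lambda_0 & 2 & \frac73 & \frac83 & 3 & \frac{20}{9} & \frac{23}{9} & \frac{26}{9}
\end{array}
$$
Whether or not (\ref{hyp}) holds, $\lambda\leq\max\{2,\lambda_1\}$. So (\ref{volb}) concludes the proof unless $\lambda_0=2$, that is unless $n=4$ and the type is $(5,5,5)$. We now treat this case.

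If $m\geq3$ then $\Theta_S\geq\frac15B_S$. We repeat the argument with $\frac16$ replaced by a fixed, slightly larger, rational number $\beta$. The constants $\frac23$, $\frac29$ and $\lambda_0$ become $\frac{2-6\beta}{2-3\beta}$, $\frac{1-4\beta}{2-3\beta}$ and $\frac{18\beta}{2-3\beta}$. The last one is greater than $2$. The bound $\lambda_1$ depends continuously on $\beta$, so it stays below $2$, and we conclude as before.

Let $m=2$. The coefficients of $\Xi$ lie in $\frac19\mathbb{Z}$, so by Paragraph \ref{dcc} it is enough to show that $K_S+2H+\Xi$ is big. If it is not, then $\lambda=2$ and (\ref{hyp}) fails, so $\Phi$ is a curve. Being general, it lies in the open subset where $S'$ is isomorphic to $S$. From $(K_S+2H+\Xi)\cdot\Phi=0$ we get
$$K_S\cdot\Phi=-2,\qquad H\cdot\Phi=1,\qquad\Xi\cdot\Phi=0.$$
So $\Phi$ maps to a line in $\PP^3$, meets some exceptional divisor, and misses $E_S$. By Lemma \ref{canon} it is the strict transform of a general line through a point of $\Sigma$, and $B_{S|\Phi}$ consists of the $12$ residual points of intersection with $B$. The triples formed by $(g_0,g_1,g_2)$, a common zero of the $g_i$, and a line through this zero form an irreducible variety, and the three residual quartics can be prescribed arbitrarily. Hence these $12$ points are general on $\Phi\cong\PP^1$.

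On the other hand $\theta_v=\frac16b_v$ for all divisors $v$ meeting $\Phi$. By the equality case of Lemma \ref{theta} the degree four cover defined by $D$ is \'etale over $\Phi$, so it splits into four sections. Let $\chi$ be their cross-ratio. By the same lemma $\chi$ avoids $0,1,\infty$ outside $B_{S|\Phi}$, and takes one of these values, with multiplicity one, at each point of $B_{S|\Phi}$. So $\chi:\Phi\rightarrow\PP^1$ has degree four and $B_{S|\Phi}=\chi^{-1}\{0,1,\infty\}$, as in \cite[Example 10]{Ko17}. Maps of degree four depend on $9<12$ parameters, a contradiction.
\end{proof}

\section{Double sections}\label{double}
For $m=1$ Lemma \ref{theta} gives no multiple of $B$ in $\Theta_P$, and the previous argument does not apply. We begin with a lemma on Calabi-Yau hypersurfaces.

\begin{Lemma}\label{big}
Let $G=\{g=0\}\subset P$ be a smooth hypersurface of degree $n$ with $\Pic(G)=\mathbb{Z}H$. Let $R'$ be a square-free form of even degree whose restriction to $G$ is neither zero nor a square. Let $V$ be a smooth model of the double cover $y^2=R'$, and $\widetilde{G}\subset V$ the prime divisor dominating $G$. Then $K_V+\widetilde{G}$ is big.
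\end{Lemma}
\begin{proof}
Pull back to $V$ the canonical form on $P$ with divisor $-G$, and write its divisor as $N-\widetilde{G}$. Consider a prime divisor of $V$ lying over a valuation $v\neq\ord_G$ with ramification index $e$. Its coefficient in $N$ is $e(A_P(v)-v(g))-1\geq0$. If this is zero then $e=1$ and $A_P(v)-v(g)=1$. So either $v$ is a divisor on $P$, or its center is a prime divisor $\{g=z=0\}$ of $G$ and $v$ is monomial in $g$ and $z$, with $v(z)=1$.

Write $R'\equiv\prod z_i^{\mu_i}$ modulo $g$, where the forms $z_i$ cut out distinct prime divisors on $G$. We may assume that $\mu_1$ is odd. For any form $h$ of the same degree as $z_1$ consider the rational function
$$\varphi_h=\frac{h\prod z_i^{\mu_i}}{z_1R'}.$$
It has no pole along $\widetilde{G}$. We claim that it has no pole along the other divisors of coefficient zero. If $v$ is a divisor on $P$ then $e=1$ means $v(R')=0$. If $v$ is monomial as above then $v(R')$ is at most the order of $R'_{|G}$ along the center. This is $\mu_i$ if the center is $\{g=z_i=0\}$, and zero otherwise. Moreover $v(R')$ is even because $e=1$, so $v(R')\leq\mu_1-1$ when $i=1$. This proves the claim.

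So the $\varphi_h$ are sections of a multiple of $N\sim K_V+\widetilde{G}$. Their ratios generate $\CC(P)$, and hence $N$ is big.
\end{proof}

\begin{Proposition}\label{gentype}
Every multisection $D$ of $Z_0$ of degree two is of general type.
\end{Proposition}
\begin{proof}
Choose general forms $h_i$ of degree $d_i-n$, and then a very general hypersurface $G=\{g=0\}$ of degree $n$. It is not uniruled, and $\Pic(G)=\mathbb{Z}H$ by the Lefschetz and Noether-Lefschetz theorems. Consider the pencil of diagonal conic bundles
$$\sum_i(gh_i+\tau g_i)y_i^2=0,$$
which contains $Z_0$ at $\tau=\infty$. By Paragraph \ref{spread} the double section $D$ deforms along it after a base change $T\rightarrow\PP^1$, and it is enough to show that the very general deformation is of general type.

Shrink $T$ around a point $0$ over $\tau=0$. The deformations of $D$ are birational to the fibers of a double cover $\mathcal{D}=\{y^2=R\}$ of $P\times T$, with $R$ square-free. After a further base change we may assume that $R_0=R_{|P\times 0}$ is not zero, and that $\mathcal{D}\rightarrow T$ has a semistable resolution.

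\begin{Claim}\label{cl1}
Let $R'$ be the square-free part of $R_0$. Then $R'_{|G}$ is neither zero nor a square, and $g$ divides $R_0$.
\end{Claim}
\begin{proof}
If a conic has a point over a valued field, then so does its reduction over the residue field. Hence $\sum h_iy_i^2=0$ has a point over $\CC(P)(\sqrt{R'})$. Its reduction along $G$ has no point over $\CC(G)$: it is ramified along $\{g=h_0=0\}$, on which $h_1h_2$ has simple zeros because $n\geq4$. So the residue field of $\CC(P)(\sqrt{R'})$ above $G$ is larger than $\CC(G)$. This is the first assertion.

Assume that $g$ does not divide $R_0$. In an affine chart, consider the valuation of the blow-up of the ideal $(g,\tau)$ in $P\times T$. Its residue field is $\CC(G)(z)$ with $z=g/\tau$, and $R$ reduces to $R_{0|G}$. So the conic $\sum(h_iz+g_i)y_i^2=0$ has a point over $\mathbb{L}(z)$, where $\mathbb{L}=\CC(G)(\sqrt{R_0})$.

Set $m_{ij}=h_ig_j-h_jg_i$. The residues of this conic at $z=-g_0/h_0$ and at $z=-g_1/h_1$ are $m_{01}m_{02}$ and $m_{01}m_{12}$, so both are squares in $\mathbb{L}$. But by Bertini's theorem $m_{01},m_{02},m_{12}$ cut out on $G$ non-zero reduced divisors without common components. So the two residues are independent in $\CC(G)^*/\CC(G)^{*2}$, and no quadratic extension makes both of them squares.
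\end{proof}

Run a minimal model program over $\mathcal{D}$, starting from a semistable resolution \cite{BCHM10}. We get $\cV\rightarrow\mathcal{D}$, where $\cV$ is $\QQ$-factorial and terminal, $(\cV,\cV_0)$ is dlt, and $K_{\cV}$ is nef over $\mathcal{D}$. Each component $V$ of the special fiber $\cV_0$ is normal. Since $\cV$ is smooth in codimension two, $K_{\cV|V}=K_V+\Gamma_V$, where $\Gamma_V$ is the sum of the \emph{double divisors} along which $V$ meets the other components. Each double divisor lies on exactly two components.

Let $V_0$ be the component dominating $P$, and $\widetilde{G}\subset V_0$ the prime divisor dominating $G$. By Claim \ref{cl1}, over a general point of $G\times0$ there are two points of $V_0$ but only one point of $\mathcal{D}$. Since $\cV\rightarrow\mathcal{D}$ has connected fibers, $\widetilde{G}$ is a double divisor.

We call a component or a double divisor \emph{relevant} if its image in $P$ contains $G$. A relevant double divisor is generically finite over $G$, so it is not uniruled. A relevant component $V\neq V_0$ maps onto $G$. If $\ell$ is a component of a general fiber of $V\rightarrow G$ then
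\begin{equation}\label{nefl}
\deg K_{\ell}+\Gamma_V\cdot\ell=K_{\cV}\cdot\ell\geq0,
\end{equation}
and only relevant double divisors meet $\ell$.

Fix an ample divisor $L$ on $\cV$ and a rational number $\epsilon>0$. Run a $K_{\cV}$-minimal model program over $T$ with scaling of $L$, until $K+\epsilon L$ becomes nef or we reach a Mori fiber space. This takes finitely many steps \cite{BCHM10}, and the conditions on the singularities are preserved.

\begin{Claim}\label{cl2}
Each step is birational, and is an isomorphism at the generic points of all relevant components and double divisors.
\end{Claim}
\begin{proof}
Assume this for the previous steps, and keep the same names for strict transforms. Let $\mathcal{E}$ be the union of the curves contracted by the next extremal contraction.

By Lemma \ref{big} the divisor $K_{V_0}+\Gamma_{V_0}\geq K_{V_0}+\widetilde{G}$ is big. So $V_0$ is not covered by $K$-negative curves, and $V_0\not\subset\mathcal{E}$. In particular the contraction is birational.

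Suppose that a relevant component $V\neq V_0$ lies in $\mathcal{E}$. Let $\Phi$ be a connected component of a general fiber of the contraction restricted to $V$. It is a dlt log Fano variety of positive dimension, so it is rationally connected \cite{Zh06}. Since $G$ is not uniruled, $\Phi$ is contracted by $V\dasharrow G$. Thus $\Phi$ is the strict transform of a curve $\ell$ as above. Being a general fiber of a morphism, it lies in the smooth locus of $V$. As all relevant double divisors have survived, (\ref{nefl}) gives $K\cdot\Phi\geq0$, a contradiction.

Finally, suppose that a relevant double divisor $\Gamma$ lies in $\mathcal{E}$. The two components containing it are relevant, so they do not lie in $\mathcal{E}$. Hence $\Gamma$ is an irreducible component of the intersection of $\mathcal{E}$ with the special fiber. The fibers of the contraction are rationally chain connected \cite{HM07}, so a contracted rational curve passes through a general point of $\Gamma$. This curve lies in $\mathcal{E}$ and in the special fiber, and hence in $\Gamma$. But $\Gamma$ is not uniruled.
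\end{proof}

So the program ends with a model on which $K+\epsilon L$ is nef over $T$, and $\widetilde{G}\subset V_0$ is still a double divisor. Computing the top self-intersection of $K+\epsilon L$ on the special fiber we get, for very general $t\in T$,
$$\vol(K_{\cV_t}+\epsilon L_{|\cV_t})\geq(K+\epsilon L)^{n-1}\cdot V_0\geq\vol(K_{V_0}+\widetilde{G}).$$
Fix a smooth model $V'$ of the double cover $y^2=R'$ on which $\widetilde{G}$ is smooth. The pair $(V',\widetilde{G})$ is canonical, so the last term is at least $\vol(K_{V'}+\widetilde{G})$. This number is positive by Lemma \ref{big} and does not depend on $\epsilon$. Letting $\epsilon$ tend to zero, we conclude that the terminal variety $\cV_t$ is of general type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{keydiag}]
By Proposition \ref{mgeq2} we may assume that $D$ has degree two. Let $\widetilde{D}$ be a smooth model of $D$, and $\mathrm{Br}\subset S$ the branch divisor of the normalization of $S$ in $\CC(D)$. By Lemma \ref{theta} we have $\Theta_S\geq\frac12\mathrm{Br}$. So the Hurwitz formula gives $2\vol(K_S+\Theta_S)\geq\vol(K_{\widetilde{D}})$. We conclude by Proposition \ref{gentype} and Paragraph \ref{dcc}.
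\end{proof}

\section{Numerical Calabi-Yau pairs and Mori fiber spaces}\label{final}
We now pass from diagonal conic bundles to very general ones. In general the volume of a pair can jump up on a special fiber. What prevents this here is that the base locus on the special fiber is vertical.

\begin{thm}\label{key}
Let $Z\subset\cT$ be a very general conic bundle of a type satisfying (\ref{star}), with $n\geq4$. Let $L$ be a very ample divisor on $\cT$, and $c$ the constant of Theorem \ref{keydiag}. Let $W$ be a smooth model of $Z$, and $\Delta$ an effective horizontal $\QQ$-divisor on $W$ with $\Delta\cdot f=2$. Then for all rational $\epsilon>0$
$$\vol(K_W+\Delta+\epsilon L)\geq c\,\epsilon.$$
\end{thm}
\begin{proof}
Take $Z_0$ as in Notation \ref{not}, of type (I) if the type $(d_0,d_1,d_2)$ of $Z$ has $d_2>n$, and of type (II) if $d_2=n$. Let $x$ be a linear form. The equation $\sum x^{d_i-\deg g_i}g_iy_i^2=0$ has the same type as $Z$. The three exponents have the same parity, so its generic conic $C_0$ is isomorphic to that of $Z_0$.

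Deform $Z$, $W$ and $\Delta$ along the line joining this equation to that of $Z$, as in Paragraph \ref{spread}. We get a family $\mathcal{Z}\subset\cT\times T$ and a point $0\in T$ whose fiber contains $C_0$. The family is smooth over $T$ along $C_0$. The morphism $W\rightarrow Z$ is the blow-up of a subscheme of codimension at least two, and the flat limit of such a subscheme does not dominate $P$. So the deformation of $W$ extends to a normal variety $\cW'$, projective and birational over $\mathcal{Z}$, and isomorphic to $\mathcal{Z}$ near $C_0$.

Denote again by $\Delta$ the closure of the deformation of $\Delta$. It cuts out on $C_0$ a divisor $\Delta_0$ of degree two. Its coefficients are at most one, since $C_0$ has no rational points. We also write $\Delta_0$ for its closure in any model of the horizontal component of the special fiber. Since $L$ is ample, we can fix a rational number $0<\eta\ll1$ such that $\frac{\epsilon}{2}L-\eta\Delta_0$ is $\QQ$-effective on this component, with stable base locus disjoint from $C_0$.

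Let $\cW\rightarrow\cW'$ be a $\QQ$-factorial terminal modification of $(\cW',(1-\eta)\Delta)$, whose boundary is the strict transform \cite[Theorem 1.33]{Ko13}. It is an isomorphism near $C_0$, where $(1-\eta)\Delta$ has multiplicity less than one. Let $W_0$ be a smooth model of the component of the special fiber containing $C_0$, on which $\Delta_0$ has smooth support. Choose a general $L'\sim_{\QQ}\epsilon L$ with very small coefficient, and set
$$\Gamma=(1-\eta)\Delta+L',\qquad\Gamma_0=(1-\eta)\Delta_0+L'_{|W_0}.$$
Then $(\cW,\Gamma)$ is klt, $\Gamma$ is big over $T$, and $(W_0,\Gamma_0)$ is terminal. Moreover
$$K_{W_0}+\Gamma_0\sim_{\QQ}\Big(K_{W_0}+\Delta_0+\frac{\epsilon}{2}L\Big)+\Big(\frac{\epsilon}{2}L-\eta\Delta_0\Big).$$
By Theorem \ref{keydiag} and Proposition \ref{lift} the stable base locus of $K_{W_0}+\Gamma_0$ is disjoint from $C_0$. Since $L\cdot f\geq2$, its volume is at least $c\,\epsilon$.

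Run a $(K_{\cW}+\Gamma)$-minimal model program with scaling over $T$, which terminates by \cite{BCHM10}. We claim that each step is birational and is an isomorphism near $C_0$. Assume this for the previous steps, and let $W_0^+$ be the normalization of the current component containing $C_0$. This component has multiplicity one in the special fiber. By adjunction $K+\Gamma$ restricts to $K_{W_0^+}+\Diff$, where $\Diff$ is effective and agrees with $\Gamma_0$ near $C_0$. Since $\Gamma_0$ is horizontal and $(W_0,\Gamma_0)$ is terminal,
\begin{equation}\label{incl}
H^0\big(W_0,j(K_{W_0}+\Gamma_0)\big)\subset H^0\big(W_0^+,j(K_{W_0^+}+\Diff)\big)
\end{equation}
for all sufficiently divisible $j$. So the stable base locus of $K_{W_0^+}+\Diff$ is disjoint from $C_0$. Hence a neighborhood of $C_0$ in the special fiber meets no $(K+\Gamma)$-negative curve of that fiber, and the claim follows.

Thus the program ends with a model on which $K+\Gamma$ is nef over $T$. Computing its top self-intersection on the special fiber and using (\ref{incl}) we get, for very general $t\in T$,
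$$\vol(K_{\cW_t}+\Gamma_t)\geq\vol(K_{W_0}+\Gamma_0)\geq c\,\epsilon.$$
It remains to push forward to $\cW'_t$, add $\eta\Delta_t$, and use semi-continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $d\leq3n+2$ we apply Proposition \ref{bireg}. If $d\geq3n+3$ then (\ref{star}) holds. Assume that $Y$ is a normal projective variety birational to $Z$, with $-K_Y$ pseudo-effective. Let $W$ be a smooth model of $Z$ with a birational morphism $\mu:W\rightarrow Y$. Choose an ample divisor $L_Y$ on $Y$ such that $L_Y-\mu_*L$ is linearly equivalent to an effective divisor.

For each rational $\epsilon>0$ there is an effective $\Gamma\sim_{\QQ}-K_Y+\epsilon L_Y$. Write
$$K_W+\Gamma_W=\mu^*(K_Y+\Gamma)\sim_{\QQ}\epsilon\mu^*L_Y.$$
Then $\Gamma_W\cdot f\geq2$. So there is an effective horizontal $\QQ$-divisor $\Delta$, with $\Delta\cdot f=2$, which is bounded above by the positive part of $\Gamma_W$. In particular $\mu_*\Delta\leq\Gamma$. Applying Theorem \ref{key} and pushing forward to $Y$ we get
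$$c\,\epsilon\leq\vol(K_W+\Delta+\epsilon L)\leq\vol(K_Y+\Gamma+\epsilon L_Y)=(2\epsilon)^nL_Y^n.$$
This is impossible for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\mu:W\rightarrow Y$ resolving $\chi$, and $L_Y$ as in the previous proof. Choose an ample divisor $N$ on $T$ such that $-K_Y+\psi^*N$ is ample, and an effective $\QQ$-divisor $\Gamma$ in this class. Since $Y$ is terminal, $K_W+\mu^*\Gamma-\mu^*\psi^*N$ is $\QQ$-effective. Hence
$$\mu^*\Gamma\cdot f\geq2+\mu^*\psi^*N\cdot f.$$
Set $s=2/(\mu^*\Gamma\cdot f)\leq1$, and apply Theorem \ref{key} to the horizontal part of $s\mu^*\Gamma$. We get
$$\vol(K_Y+s\Gamma+\epsilon L_Y)\geq c\,\epsilon$$
for all rational $\epsilon>0$. So $K_Y+s\Gamma$ is pseudo-effective, and restricting to a general fiber of $\psi$ gives $s=1$. Therefore $\mu^*\psi^*N\cdot f=0$, that is $\psi\circ\chi$ contracts the general fiber of $\pi$.

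Furthermore $(\psi^*N+\epsilon L_Y)^n\geq c\,\epsilon$, and the left hand side is $O(\epsilon^{n-\dim T})$. Hence $\dim T=n-1$. Since $\psi$ has connected fibers, the induced map $P\dasharrow T$ is birational.
\end{proof}

\begin{Remark}\label{limits}
The last two proofs use only (\ref{star}). Hence, for $n\geq4$, a very general conic bundle of any type with $d_2\geq n$ has birationally pseudo-effective anti-canonical divisor if and only if $d_1+d_2\leq2n$. We do not know whether the same criterion holds for all unbalanced types with $d_2<n$. By Proposition \ref{bireg}, or \cite[Example 20]{Ko17}, no bound in terms of $d$ alone holds for these types.

The assumption $n\geq4$ is needed twice: for $\Sigma$ to be non-empty, and for the conic over $\CC(G)$ in Claim \ref{cl1} to have no rational points. For $n=3$ we prove only Proposition \ref{bireg}.
\end{Remark}

\end{document}
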